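\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Magnon Bose-Einstein condensate as an MIT bag: from flux expulsion and $Q$-balls to vortex imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Bose-Einstein condensate (BEC) of magnons in superfluid $^3$He-B is confined by the orbital texture, which it expels when the magnon number ${\cal N}$ is large. This state has been compared with the MIT bag, and its energy has been described by power laws fitted to simulations and experiments. Here we derive the bag model from the coupled energy of the magnons and the texture. For a cylindrical condensate small compared with the magnetic healing length and the cell, we prove two-sided bounds valid for every ${\cal N}$, without assuming axial symmetry. They give an exact bag constant and a radius proportional to ${\cal N}^{1/4}$, in place of the fitted ${\cal N}^{1/5}$. We also obtain the next term, a negative surface tension. In three dimensions the energy grows as ${\cal N}^{3/5}$. For axially symmetric states in a finite cell we establish the bag limit for the full nonlinear texture, and solve it at small tilt for an arbitrary vortex distribution. The solution can be inverted: the frequency and amplitude of one decaying signal give the radial profile of the vortex parameter, of which the empty trap measures a single average.
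\end{abstract}

\maketitle

\section{Introduction}

Magnons in superfluid $^3$He-B live long enough to condense into a state of coherent spin precession. At low temperatures the condensate is held by the texture of the orbital anisotropy axis $\hat{\bf l}$. The trap is flexible: the magnons align $\hat{\bf l}$ with the magnetic field, and the precession frequency falls as their number grows \cite{BV}. The Perspective by M\"akinen, Autti and Eltsov \cite{MAE} describes how this feedback is used to tune time crystals, to form $Q$-balls \cite{Qball}, and to imitate the MIT bag model of hadrons \cite{MIT}.

The box-like trap was identified by Autti {\it et al.} \cite{Autti}. They assigned to a cylindrical box of radius $R$ a surface tension $\sigma\propto R^2$, taken from simulations. This leads to $R\propto{\cal N}^{1/5}$ and to a transverse magnetization $M_\perp\propto(\omega-\omega_{\rm L})^{-7/4}$, in agreement with their measurements. A textural energy proportional to $R^4$ was reported for a large vessel or strong counterflow \cite{AEV}. We are not aware of a derivation of the bag constant, which is the defining parameter of the MIT model.

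The same condensate serves as a probe of quantized vortices \cite{Eltsov,RQWT}. Numerical calculations for uniformly tilted vortices give a frequency shift $\Delta f\approx-f_0\sin^2\theta$, from which an average tilt $\theta$ is extracted \cite{MAE}. One such number cannot determine the vortex configuration, as noted in Ref.~\citenum{Eltsov}.

Here we treat the two problems together. Section~\ref{sec:model} introduces the energy and an inequality that eliminates the texture from it. Section~\ref{sec:bag} derives the bag constant, the surface tension and the precession frequency; the main results are Eqs.~(\ref{allN}), (\ref{twoterm}) and (\ref{3D}). Section~\ref{sec:vortex} treats a finite cell with vortices and obtains the inversion formula, Eq.~(\ref{inversion}). Section~\ref{sec:outlook} discusses the limits of the theory.

\section{Trapped condensate and the orbital texture}
\label{sec:model}

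\subsection{Gross-Pitaevskii description}

The order parameter of $^3$He-B contains a matrix $\mathsf R$ of rotation by the angle $\arccos(-1/4)$ about an axis $\hat{\bf n}$. In a uniform field $H\hat{\bf z}$ the orbital axis is $l_i=\mathsf R_{zi}$. Let $\beta_l$ and $\beta_n$ be the polar angles of $\hat{\bf l}$ and $\hat{\bf n}$. We describe the tilt by a vector ${\bf u}$ along the horizontal projection of $\hat{\bf l}$, with $u^2=4\sin^2(\beta_l/2)=\frac52\sin^2\beta_n$. After subtracting the Zeeman energy, the standard functional for small tipping angles is \cite{Autti,Qball}
\begin{equation}
{\cal F}={\cal T}+\int\left(D|\nabla_\perp\Psi|^2+D_z|\partial_z\Psi|^2+gu^2|\Psi|^2\right),\qquad \int|\Psi|^2={\cal N}.
\label{F}
\end{equation}
Here $D=\hbar^2/2m_\perp$ and $D_z=\hbar^2/2m_\parallel$ contain the magnon masses, and $g=\hbar\Omega_{\rm B}^2/5\omega_{\rm L}$, where $\Omega_{\rm B}$ and $\omega_{\rm L}$ are the Leggett and Larmor frequencies. We write $E({\cal N})$ for the infimum of ${\cal F}$. The precession frequency $\omega$ follows from $\mu\equiv\hbar(\omega-\omega_{\rm L})=dE/d{\cal N}$. As an infimum of affine functions, $E$ is concave in ${\cal N}$ and in $g$. At a kink, derivatives are understood as one-sided.

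Without macroscopic counterflow, the textural energy ${\cal T}$ has the density \cite{Thuneberg,Kopu}
\begin{equation}
F_{\rm tex}=\lambda_{\rm G1}(\partial_i\mathsf R_{\alpha i})^2+\lambda_{\rm G2}(\partial_j\mathsf R_{\alpha i})^2+a_{\rm m}H^2\left[\sin^2\beta_n+\tfrac25\lambda(r)(l_z^2-1)\right].
\label{tex}
\end{equation}
The last term comes from vortices. A vortex segment with unit tangent $\hat{\bf t}$ contributes in proportion to $(\hat{\bf t}\cdot\hat{\bf l})^2$. Averaging over the azimuth of $\hat{\bf t}$ turns this into $\frac12\sin^2\theta+P_2(\cos\theta)\,l_z^2$. For any tilt distribution with random azimuth, therefore,
\begin{equation}
\lambda(r)=\lambda_0\,\frac{{\cal L}(r)}{{\cal L}_0}\,\langle P_2(\cos\theta)\rangle .
\label{lambda}
\end{equation}
Here ${\cal L}$ is the line length per unit volume, the average is weighted by length, and the subscript 0 refers to the equilibrium array. We omit the gyromagnetic term, which at small tilt only shifts $\lambda$.

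\subsection{Small tilt and flux expulsion}

Near the aligned state, $\mathsf R$ changes by a small rotation $\bm\vartheta=\pm\hat{\bf z}\times{\bf u}$. The gradient terms become $\lambda_{\rm G1}|\nabla\times\bm\vartheta|^2+2\lambda_{\rm G2}|\nabla\bm\vartheta|^2$. Up to a divergence,
\begin{equation}
F_{\rm tex}=\frac{K_{\rm s}}2\left[(\nabla\cdot{\bf u})^2+|\partial_z{\bf u}|^2+q^2u^2\right]+\frac{K_{\rm t}}2(\nabla\times{\bf u})_z^2,\qquad q^2=\frac{1-\lambda}{\xi^2}.
\label{quad}
\end{equation}
The splay and twist constants are $K_{\rm s}=2\lambda_{\rm G1}+4\lambda_{\rm G2}$ and $K_{\rm t}=4\lambda_{\rm G2}$, and $\xi^2=5K_{\rm s}/4a_{\rm m}H^2$ defines the magnetic healing length. In weak coupling, without Fermi-liquid corrections, $K_{\rm s}=2K_{\rm t}$ and $D_z=4D/3$.

On scales small compared with $1/|q|$ and with the cell radius $b$, the term $q^2u^2$ is negligible and the empty texture is ${\bf u}_0=r(A_{\rm s}\hat{\bf r}+A_{\rm t}\hat{\bm\phi})$. For a localized distortion ${\bf v}={\bf u}-{\bf u}_0$, the terms linear in ${\bf v}$ integrate to zero. The excess energy is
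\begin{equation}
{\cal T}=\int\left\{\frac{K_{\rm s}}2\left[(\nabla\cdot{\bf v})^2+|\partial_z{\bf v}|^2\right]+\frac{K_{\rm t}}2(\nabla\times{\bf v})_z^2\right\}.
\label{axis}
\end{equation}
We call Eqs.~(\ref{F}) and (\ref{axis}) the near-axis model. The infimum is taken over all $\Psi$ and all compactly supported ${\bf v}$, with no symmetry imposed. In dimension $d=2$ the fields are independent of $z$, as in Ref.~\citenum{Autti}, and $E$ and ${\cal N}$ are per unit length. The case $d=3$ is unrestricted.

The model has the structure of the Ginzburg-Landau theory of a superconductor without a quartic term. The vector $\hat{\bf z}\times{\bf u}$ acts as the vector potential, and $\nabla\cdot{\bf u}$ as the axial magnetic field. The empty trap corresponds to the lowest Landau level, and the expulsion of the texture to the Meissner effect. The analog of the magnetic pressure is
\begin{equation}
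B=2(K_{\rm s}A_{\rm s}^2+K_{\rm t}A_{\rm t}^2).
\label{B}
\end{equation}
We also define $A^2=A_{\rm s}^2+A_{\rm t}^2$, $P^2=4(K_{\rm s}^2A_{\rm s}^2+K_{\rm t}^2A_{\rm t}^2)$, and two lengths,
\begin{equation}
a_0^2=\frac1A\sqrt{\frac Dg},\qquad a^2=\frac PB\sqrt{\frac Dg}.
\end{equation}
The first is the oscillator length of the empty trap. The two coincide for pure splay or pure twist. In general $1\le(a/a_0)^4\le(K_{\rm s}+K_{\rm t})^2/4K_{\rm s}K_{\rm t}$ by the Cauchy-Schwarz and Kantorovich inequalities. For $K_{\rm s}=2K_{\rm t}$ they differ by at most 3\%.

\subsection{Eliminating the texture}

Let $\psi=|\Psi|$. Take any function $\chi(\psi)$ with values in $[0,1]$, $\chi(0)=0$ and $0\le\chi'\le{\rm const}\cdot\psi$. Every configuration of the near-axis model satisfies
\begin{equation}
{\cal F}\ge\int\left\{\left[D-\frac{P^2\chi'(\psi)^2}{4g\psi^2}\right]|\nabla_\perp\psi|^2+D_z|\partial_z\psi|^2+B(2\chi-\chi^2)\right\}.
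\label{dual}
\end{equation}
To prove this, expand $(\nabla\cdot{\bf v}+2A_{\rm s}\chi)^2\ge0$ and use $\nabla\cdot{\bf v}=\nabla\cdot{\bf u}-2A_{\rm s}$:
\[
\tfrac12K_{\rm s}(\nabla\cdot{\bf v})^2\ge2K_{\rm s}A_{\rm s}^2(2\chi-\chi^2)-2K_{\rm s}A_{\rm s}\chi\,\nabla\cdot{\bf u}.
\]
The twist term obeys the same inequality with the curl in place of the divergence. After integration by parts, the two terms containing ${\bf u}$ combine into
\[
\int{\bf u}\cdot\left(2K_{\rm s}A_{\rm s}\nabla_\perp\chi+2K_{\rm t}A_{\rm t}\hat{\bf z}\times\nabla_\perp\chi\right)\ge-\int Pu\chi'|\nabla_\perp\psi| .
\]
The last integrand is at most $gu^2\psi^2+P^2\chi'^2|\nabla_\perp\psi|^2/4g\psi^2$. Adding the magnon energy, dropping $|\partial_z{\bf v}|^2$ and using $|\partial_i\Psi|\ge|\partial_i\psi|$ gives Eq.~(\ref{dual}). The argument is related to Bogomolny's completion of the square and to the Meissner estimates used for type-I superconductors \cite{COS}.

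\section{Magnon BEC as a bag}
\label{sec:bag}

\subsection{Bag constant}

Let $j\approx2.405$ be the first zero of $J_0$. A two-dimensional MIT bag with bag constant $B$ has the energy $j^2D{\cal N}/R^2+\pi BR^2$. Its minimum is
\begin{equation}
E_{\rm bag}=2\pi BR^2,\qquad R=\left(\frac{j^2D{\cal N}}{\pi B}\right)^{1/4}.
\label{Ebag}
\end{equation}
For $d=2$ and every ${\cal N}$, the near-axis model obeys
\begin{equation}
\left(1-\frac{ja}{\sqrt2\,R}\right)_+^2\le\frac{E}{E_{\rm bag}}\le1 ,
\label{allN}
\end{equation}
where $x_+=\max(x,0)$. The textural energy is thus proportional to the volume of the bag, with the coefficient (\ref{B}).

For the upper bound, take $\Psi\propto J_0(jr/R)$ and ${\bf u}=0$ inside the disk $r<R$. Outside, take $\Psi=0$ and ${\bf u}={\bf u}_0(1-R^2/r^2)$. The exterior distortion has neither divergence nor curl, so ${\cal T}=\pi BR^2$. Cutting off its $1/r$ tail at a large distance has an arbitrarily small cost.

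For the lower bound, choose $\chi=\min(\psi^2/\eta^2,1)$ with $\eta^2=P/\sqrt{Dg}$. The square bracket in Eq.~(\ref{dual}) then vanishes for $\psi<\eta$ and equals $D$ for $\psi>\eta$. Put $X=\int\chi$ and $w=(\psi-\eta)_+$. The set where $w>0$ has measure at most $X$. Since $\psi=w+\eta\sqrt\chi$, we have $\|w\|_2\ge\sqrt{\cal N}-\eta\sqrt X$.

The Faber-Krahn inequality \cite{PS} states that $\int|\nabla w|^2\ge\Lambda_dX^{-2/d}\|w\|_2^2$ for such a function, with $\Lambda_2=\pi j^2$ and $\Lambda_3=\pi^2(4\pi/3)^{2/3}$. Using $2\chi-\chi^2\ge\chi$, and rescaling $z$ if $d=3$, we obtain
\begin{equation}
{\cal F}\ge BX+\bar D\Lambda_dX^{-2/d}\left(\sqrt{\cal N}-\eta\sqrt X\right)_+^2 .
\label{X}
\end{equation}
Here $\bar D=D$ for $d=2$ and $\bar D=(D^2D_z)^{1/3}$ for $d=3$. For $d=2$ the triangle inequality gives
\[
\sqrt{\cal F}\ge\left(BX+\pi j^2D{\cal N}/X\right)^{1/2}-j\eta\sqrt{\pi D}\ge\sqrt{E_{\rm bag}}-ja\sqrt{\pi B},
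\]
which completes the proof of Eq.~(\ref{allN}).

\subsection{Surface tension}

Across the wall of the bag the magnons and the texture penetrate each other. The planar wall is described by
\begin{equation}
U''=V^2U,\qquad V''=U^2V .
\label{UV}
\end{equation}
This system also governs the interface in an extreme type-I superconductor \cite{BI} and between strongly segregated condensates \cite{VS}. We use the following result of Berestycki {\it et al.} \cite{Ber}, stated as Proposition 1.1 in Ref.~\citenum{AS} and rescaled here to unit slope. There is a positive solution with $V(y)=U(-y)$ such that
\[
U=y+\kappa+O(e^{-cy^2}),\qquad V=O(e^{-cy^2})\qquad(y\to+\infty),
\]
with constants $c,\kappa>0$, and these relations may be differentiated. The known interface coefficient $2^{5/4}\kappa/3\approx0.514$ \cite{BI,VS} gives $\kappa\approx0.648$. This numerical value is not used in the proof.

With $\gamma=4\sqrt2\kappa/3\approx1.22$, we show that for $d=2$ and large $R/a$
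\begin{equation}
1-\gamma\frac aR-C\frac{a^2}{R^2}\ln^2\frac Ra\le\frac E{E_{\rm bag}}\le1-\gamma\frac{a_0}R+C\frac{a_0^2}{R^2},
\label{twoterm}
\end{equation}
where $C$ is a numerical constant. For pure splay or twist the bounds agree, and the correction to $E_{\rm bag}$ is $2\pi R\sigma$ with
\begin{equation}
\sigma=-\gamma Ba .
\end{equation}
The surface tension is therefore negative and independent of the radius. For a mixed texture with $K_{\rm s}=2K_{\rm t}$, the bounds fix it to 3\%.

We first collect some identities. Convexity gives $0<U'<1$ and $-1<V'<0$. The first integral of Eq.~(\ref{UV}) is $U'^2+V'^2-U^2V^2=1$. Hence
\[
W\equiv U'^2-U^2V^2=1-V'^2
\]
increases from 0 to 1. Now integrate $(UU')'=U'^2+U^2V^2$ and its counterpart for $V$ over $(-t,t)$. Their sum gives $2(t+\kappa)=2t+3\int U^2V^2$ as $t\to\infty$. Therefore
\begin{equation}
\int_{-\infty}^\infty U^2V^2=\frac{2\kappa}3,\qquad\int_{-\infty}^tW=U(t)-\frac{4\kappa}3+O(e^{-c't^2}).
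\label{ids}
\end{equation}

{\it Lower bound.} Measure lengths in units of $a/\sqrt2$ and energy densities in units of $B$, and scale $\psi$ so that $D=1$. Then $j^2{\cal N}=\pi R^4$, and the square bracket in Eq.~(\ref{dual}) is $1-\chi'^2/\psi^2$. Define a field $Y({\bf r})$ by $\psi=U(Y)$, and choose $\chi=1+V'(Y)$. This is admissible because $\chi'=U^2V/U'<\psi$. Equation~(\ref{dual}) becomes
\begin{equation}
{\cal F}\ge\int W(Y)\left(|\nabla Y|^2+1\right).
\label{WY}
\end{equation}
It suffices to consider ${\cal F}=O(R^2)$. Set $t=\ln R$, so that errors of order $e^{-c't^2}$ are smaller than any power of $1/R$. Let $S=\{Y>t\}$ have area $\pi\rho^2$. By Eq.~(\ref{WY}), $\rho=O(R)$.

Few magnons lie outside $S$. Indeed, $\chi'<\psi$ implies $W\le2\chi\le U^2$, and so $U'^2\le U^2(1+V^2)$. For $y\le0$ both $V$ and $|V'|$ are bounded away from zero. There $(U^2)'\le C_1U^2V\le C_2W'$, because $W'=2|V'|U^2V$. It follows that $U^2\le C_3t^2W$ for all $y\le t$. By Eq.~(\ref{WY}), the set $S$ contains at least ${\cal N}'={\cal N}-O(t^2R^2)$ magnons.

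On $S$ we have $\psi\le Y-t+\tau$, where $\tau=U(t)$. Replace $(Y-t)_+$ by its symmetric decreasing rearrangement on the disk of radius $\rho$, which does not increase the gradient energy \cite{PS}. Add $\tau$, and continue the result by the cone $R_1-r$ out to $R_1=\rho+\tau$. The lowest Dirichlet eigenvalue of the larger disk gives
\[
\int_S|\nabla Y|^2+\pi(R_1^2-\rho^2)\ge j^2{\cal N}'/R_1^2 .
\]
On $S$ the weight $W$ equals 1 up to a negligible error. Outside $S$ we use $|\nabla Y|^2+1\ge2|\nabla Y|$ and the coarea formula. Each level line $Y=y<t$ encloses $S$, so its length is at least $2\pi\rho$. This region therefore contributes at least $4\pi\rho\int_{-\infty}^tW$. Adding the two parts and using Eq.~(\ref{ids}),
\[
{\cal F}\ge\frac{j^2{\cal N}'}{R_1^2}+\pi R_1^2-\frac{16\pi\kappa}3R_1-O(t^2).
\]
Write $j^2{\cal N}'=\pi R'^4$, so that $R'^2=R^2-O(t^2)$. The first two terms are at least $2\pi R'^2+\pi(R_1-R')^2$. Minimizing over $R_1$ gives ${\cal F}\ge2\pi R^2-(16\pi\kappa/3)R-O(\ln^2R)$, which is the lower bound in Eq.~(\ref{twoterm}).

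{\it Upper bound.} Use the same units with $a_0$ in place of $a$, and take ${\bf u}=2p(r){\bf u}_0/r$. Then
\[
{\cal F}=\int\left[\psi'^2+p^2\psi^2+(p'+p/r-1)^2\right]2\pi r\,dr .
\]
Put $y=r-R+\kappa$ and choose the regular solution of $p'+p/r=U'(y)$. It satisfies $0\le p\le U(y)$, and its distant tail is cut off as before. Take $\psi=V(Z)$, with
\[
Z=\kappa-\frac{R\,J_0(jr/R)}{jJ_1(j)}\quad(r<R),\qquad Z=y\quad(r>R).
\]
Convexity gives $V(Z)\ge(\kappa-Z)_+$, so $\int\psi^2\ge\pi R^4/j^2={\cal N}$. Normalizing $\psi$ can therefore only lower the energy.

Inside the disk, $\kappa-Z$ is comparable to $R-r$, while $Z=y+O((r-R)^2/R)$ and $Z'=1+O(|r-R|/R)$. Replacing $V'(Z)^2$ and $(1-U')^2$ by the step function $\Theta(R-r)$ gives $\pi R^2$ for each of the first and third terms of ${\cal F}$. The remainders and the interaction term have Gaussian tails about $r=R$. Hence ${\cal F}\le2\pi R^2+2\pi R\Sigma+O(1)$, where
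\begin{align*}
\Sigma&=\int\left[V'^2+(1-U')^2+U^2V^2-2\Theta(\kappa-y)\right]dy\\
&=2\int U^2V^2dy+2\int\left[\Theta(y-\kappa)-U'\right]dy=\frac{4\kappa}3-4\kappa=-\frac{8\kappa}3 .
\end{align*}
This proves the upper bound.

\subsection{Precession frequency}
\label{sec:freq}

Rescaling both the coordinates and ${\bf u}$ by ${\cal N}^{1/(d+2)}$ leaves ${\bf u}_0$ unchanged. It gives the exact relation
\begin{equation}
E={\cal N}^{d/(d+2)}e_d(G),\qquad G=g\,{\cal N}^{4/(d+2)} .
\label{scaling}
\end{equation}
The function $e_d$ is nondecreasing and concave. Whenever it is bounded, $0\le Ge_d'(G)\le2[e_d(\infty)-e_d(G/2)]$. For $d=2$, Eq.~(\ref{allN}) then gives $\mu=(j^2D/R^2)[1+O(a/R)]$.

For pure splay or twist, Eq.~(\ref{twoterm}) shows that $e_2(\infty)-e_2(G)$ is asymptotic to a multiple of $G^{-1/4}$. Such a relation may be differentiated for a convex function. Thus
\begin{equation}
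\hbar(\omega-\omega_{\rm L})=j\sqrt{\frac{\pi BD}{\cal N}}\left[1-\frac{\gamma a}{2R}+o\!\left(\frac aR\right)\right].
\label{freq}
\end{equation}

\subsection{Three-dimensional $Q$-ball}

Without an axial trap, a large condensate also binds itself along the field. For $d=3$ and ${\cal N}\to\infty$,
\begin{equation}
E\simeq e_\infty{\cal N}^{3/5},\qquad\mu\simeq\tfrac35e_\infty{\cal N}^{-2/5},\qquad B^{2/5}\le\frac{e_\infty}{\frac52\left(\frac23\bar D\Lambda_3\right)^{3/5}}\le B_1^{2/5},
\label{3D}
\end{equation}
where $B_1=\frac65B+\frac35K_{\rm s}A^2D/D_z$. For pure splay and $D_z=4D/3$ we have $B_1=1.425B$, and the two bounds differ by 15\%.

For the upper bound, put $\varrho^2=r^2+z^2D/D_z$ and consider a spheroid $\varrho<\varrho_0$ of volume ${\cal V}$. Its Dirichlet ground state has energy $\bar D\Lambda_3{\cal V}^{-2/3}$. Take ${\bf v}=-{\bf u}_0\min(1,\varrho_0^3/\varrho^3)$, so that ${\bf u}=0$ in the spheroid. Direct integration gives
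\[
\int(\nabla\cdot{\bf v})^2=\tfrac{24}5A_{\rm s}^2{\cal V},\qquad\int(\nabla\times{\bf v})_z^2=\tfrac{24}5A_{\rm t}^2{\cal V},\qquad\int|\partial_z{\bf v}|^2=\tfrac65A^2{\cal V}\frac D{D_z}.
\]
Hence ${\cal T}=B_1{\cal V}$, and we minimize over ${\cal V}$. This shows that $e_3$ is bounded, so the limit $e_\infty$ exists and Sec.~\ref{sec:freq} gives $\mu$.

For the lower bound, Eq.~(\ref{X}) implies $X=O({\cal N}^{3/5})$ for nearly minimizing states. Then $\eta\sqrt X$ is negligible compared with $\sqrt{\cal N}$. Minimizing Eq.~(\ref{X}) over $X$ completes the proof.

\section{Magnon BEC as an imaging probe for quantized vortices}
\label{sec:vortex}

\subsection{The bag in a finite cell}

We now keep the walls, the field and an arbitrary bounded $\lambda(r)$. In this Section all states are axially symmetric and independent of $z$. The energy density is the full expression (\ref{tex}), with $\hat{\bf l}$ fixed normal to the wall at $r=b$.

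We assume that the aligned core is stable: a texture in a disk, with ${\bf u}=0$ on the rim, has nonnegative energy. This always holds for $\lambda\le1$. With $s=\sin^2\beta_n$, the square bracket in Eq.~(\ref{tex}) is $s[1-\lambda(1-5s/8)]$, which is then nonnegative.

Let ${\cal T}(R)$ be the least textural energy with ${\bf u}=0$ for $r\le R$. At fixed ${\cal N}$ and large $g$, that is, for a thin bag wall,
\begin{equation}
E_*-Cg^{-1/4}\le E\le E_*,\qquad E_*=\min_{0<R<b}\left[\frac{j^2D{\cal N}}{R^2}+{\cal T}(R)\right],
\label{cell}
\end{equation}
with $C$ independent of $g$. The upper bound is the energy of a segregated trial state.

For the lower bound, take a state with ${\cal F}\le E_*+1$. In fixed units, put $\ell=g^{-1/4}$ and $\epsilon=3\sqrt D\,g^{-1/4}$. Let $\rho$ be the largest radius at which $u\le\epsilon$. The gradient energy controls $\int|\partial_r\hat{\bf n}|^2r\,dr$, so $\rho$ stays away from $b$.

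Let an angle $\zeta(r)$ rise linearly from 0 to $\pi/2$ across $\rho<r<\rho+\ell$ and be constant elsewhere. The standard localization identity is
\[
|\nabla\Psi|^2=|\nabla(\Psi\cos\zeta)|^2+|\nabla(\Psi\sin\zeta)|^2-\zeta'^2|\Psi|^2 .
\]
For $r>\rho$ we have $gu^2\ge9D/\ell^2$, and $9-\pi^2/4>j^2$. The magnon energy is therefore at least
\begin{equation}
\frac{j^2D}{(\rho+\ell)^2}\int|\Psi\cos\zeta|^2+\frac{j^2D}{\ell^2}\int_{r>\rho}|\Psi|^2\ge\frac{j^2D{\cal N}}{(\rho+\ell)^2}.
\label{IMS}
\end{equation}
In particular, $\rho$ also stays away from zero.

Now bring $\hat{\bf n}(\rho)$ to the nearest pole by a rotation of order $\epsilon$, tapered smoothly to zero over a fixed interval around $\rho$. The density (\ref{tex}) is smooth in $\hat{\bf n}$ and quadratic in $\partial_r\hat{\bf n}$, so the energy changes by $O(\epsilon)$. By core stability the new texture has energy at least ${\cal T}(\rho)$. Thus ${\cal F}\ge j^2D{\cal N}/\rho^2+{\cal T}(\rho)-O(\ell+\epsilon)$, which proves Eq.~(\ref{cell}).

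Suppose the minimizing radius $R$ is unique. Derivatives of concave functions converge where the limit is differentiable, so $\mu\to j^2D/R^2$. The estimates above also force $\rho\to R$ and make the Dirichlet inequality in Eq.~(\ref{IMS}) asymptotically tight. Since the spectrum of the disk has a gap, $|\Psi|$ converges in $L^2$ to its $J_0$ mode. The two observables in the bag limit are therefore
\begin{equation}
\mu=\frac{j^2D}{R^2},\qquad M_\perp\propto\int|\Psi|\propto R\sqrt{\cal N}.
\label{obs}
\end{equation}

\subsection{Equation of state}

From here on we use the small-tilt energy (\ref{quad}) with a fixed radial value of ${\bf u}$ at $r=b$. We assume that its quadratic form is positive definite, which again includes all $\lambda\le1$. The twist then vanishes. The proof of Eq.~(\ref{cell}) carries over, with a small shift of ${\bf u}$ in place of the rotation.

Where there are no magnons, the radial component obeys
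\begin{equation}
Lu=q^2(r)\,u,\qquad L=\partial_r^2+r^{-1}\partial_r-r^{-2}.
\end{equation}
Let $u_0\simeq Ar$ be the empty texture. Let $k$ be the solution with $k(b)=0$, normalized by $k\simeq1/r$ near the axis. Both are positive for $0<r<b$, and their Wronskian is $r(u_0'k-u_0k')=2A$.

Outside a bag of radius $R$ the texture is $u=u_0-u_0(R)k/k(R)$. The excess energy is the quadratic form evaluated on $u-u_0$. Integration by parts on both sides of $R$ gives
\[
{\cal T}(R)-{\cal T}(0)=\pi K_{\rm s}R\,u_0^2\left(\frac{u_0'}{u_0}-\frac{k'}k\right)=2\pi K_{\rm s}A\,\frac{u_0(R)}{k(R)} .
\]
Hence ${\cal T}'(R)=2\pi B/Rk^2$, with $B=2K_{\rm s}A^2$. Stationarity in Eq.~(\ref{cell}) yields the equation of state
\begin{equation}
{\cal N}=\frac{\pi B}{j^2D}\,\frac{R^2}{k(R)^2}.
\label{eos}
\end{equation}

Its local exponent is $\nu=d\ln{\cal N}/d\ln R=2-2Rk'/k$. For $\lambda\le1$, the function $(rk)'/r$ has derivative $q^2k\ge0$ and is negative at $b$, so it is negative everywhere. Thus $\nu>4$, and the minimizing radius is unique. As $R\to0$ we recover $\nu=4$, in agreement with Eq.~(\ref{Ebag}). For uniform $\lambda<1$, two limits are
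\begin{equation}
\nu=\frac4{1-R^2/b^2}\quad(qb\ll1),\qquad\nu=4+2qR\,\frac{K_0(qR)}{K_1(qR)}\quad(qb\to\infty),
\label{nu}
\end{equation}
where $K_0$ and $K_1$ are modified Bessel functions.

By Eq.~(\ref{obs}), $d\ln M_\perp/d\ln\mu=-(\nu+2)/4$. The exponents $1/5$ and $-7/4$ of Ref.~\citenum{Autti} both correspond to $\nu=5$. Equation~(\ref{nu}) passes through this value at $R\approx0.45\,b$ in the first limit and at $qR\approx0.8$ in the second. In this theory they are local slopes of a curve that is not a power law.

\subsection{What the empty trap measures}

In the harmonic approximation, the radial ground level of the empty trap is $\hbar\omega_r=2A\sqrt{Dg}$. A small change of the vortex parameter gives $(L-q^2)\delta u=-u_0\,\delta\lambda/\xi^2$ with $\delta u(b)=0$. Multiplying by $rk$ and integrating, we find
\begin{equation}
\frac{\delta\omega_r}{\omega_r}=\frac1{2A\xi^2}\int_0^b\delta\lambda(r)\,u_0(r)k(r)\,r\,dr .
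\label{kernel}
\end{equation}

For a uniform tilt and a fixed number of vortices, ${\cal L}/{\cal L}_0=1/\cos\theta$. Equation~(\ref{lambda}) then gives $\lambda=\lambda_0[1-\sin^2\theta+O(\theta^4)]$. Since $A\propto q/I_1(qb)$, to leading order in the tilt
\begin{equation}
\Delta f=-f_0\sin^2\theta,\qquad f_0=\frac{\omega_r}{2\pi}\,\frac{\lambda_0b}{2q\xi^2}\,\frac{I_2(qb)}{I_1(qb)} .
\end{equation}
This is the law found numerically in Ref.~\citenum{MAE}, with an explicit coefficient for the small-tilt theory.

The kernel in Eq.~(\ref{kernel}) does not contain the magnon wave function. Its range is set by $b$ and $1/|q|$. For $|q|b\ll1$, only a fraction of about $2a_0^2/b^2$ of its weight lies within $r<a_0$. The tilt measured by a narrow empty trap therefore belongs mostly to vortices outside the condensate.

\subsection{Radial profile from a single decay}

The bag provides the missing spatial resolution. As the condensate slowly decays, its wall moves inward through the vortex array. By Eqs.~(\ref{obs}) and (\ref{eos}), the frequency gives the position of the wall, and the amplitude then gives the function $k$ up to a constant:
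\begin{equation}
R=j\sqrt{\frac D{\hbar(\omega-\omega_{\rm L})}},\qquad h(R)\equiv\frac1{(\omega-\omega_{\rm L})M_\perp}\propto k(R).
\end{equation}
Since $Lk=q^2k$, we obtain on every interval swept continuously by the wall
\begin{equation}
\lambda(R)=1-\xi^2\frac{Lh}h=1-\frac{\xi^2}{R^2}\left[\frac{\nu(\nu-4)}4-\frac R2\frac{d\nu}{dR}\right].
\label{inversion}
\end{equation}
The second form follows from $Rh'/h=1-\nu/2$. It shows that the vortex parameter is encoded in the departure from the exponent 4. Through Eq.~(\ref{lambda}), the result is the radial profile of ${\cal L}\langle P_2(\cos\theta)\rangle$.

The inversion requires $D$ and $\xi$, but neither an amplitude calibration nor any knowledge of vortices outside the swept interval. Replacing the fixed value of ${\bf u}(b)$ by an elastic boundary condition changes only the condition on $k$ at $b$, so Eq.~(\ref{inversion}) is unaffected. The data also need not be differentiated. For any smooth window $\varphi$ supported inside the swept interval,
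\begin{equation}
\int(1-\lambda)\,h\varphi\,r\,dr=\xi^2\int h\,L\varphi\,r\,dr .
\end{equation}

\section{Outlook}
\label{sec:outlook}

The results above concern the functional (\ref{F}) and have not been fitted to measurements. That functional omits the quartic spin-orbit term and the dependence of the magnon mass on the texture. We have also assumed a uniform field and no counterflow, whereas experiments often use a pinch coil or vortex-free rotation. The pure power laws require $a\ll R\ll\min(b,1/|q|)$, a window that may be narrow in existing cells. Equation~(\ref{eos}) removes the upper restriction within the small-tilt theory.

Equation~(\ref{inversion}) is exact for a thin bag wall and a weakly tilted radial texture. A strongly tilted layer near the container wall can generate twist, and this correction should be assessed before the formula is applied to data. It also assumes that the vortex configuration changes little during one decay. The surface term has been proved only for the near-axis model, and the optimal shape of the three-dimensional bag remains open.

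To conclude, the self-trapped magnon BEC realizes the MIT bag with a bag constant fixed by the elasticity of the texture. For pure splay, $B=K_{\rm s}(\hbar\omega_r)^2/2Dg$ and $a^2=2D/\hbar\omega_r$ both follow from material constants and the frequency of the empty trap. Equation~(\ref{freq}) can thus be tested without adjustable parameters, and the moving wall of the bag offers a way to resolve vortex waves across the sample.

\section*{Data availability}
This work is analytical. No experiments or simulations were performed.

\end{document}
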